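\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\def\R{{\mathbb R}}
\def\N{{\mathbb N}}
\def\SG{{\mathfrak S}}
\def\PF{{\rm PF}}
\def\PPF{{\rm PPF}}
\def\PV{{\rm PV}}
\def\ch{\operatorname{ch}}

\title{Free cumulants and the first breakpoint}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
When moments are replaced by complete symmetric functions, the $n$th free
cumulant becomes, up to sign and the involution $\omega$, the Frobenius
characteristic of the action of $\SG_n$ on prime parking functions.
We give a short proof of this theorem of Novelli and Thibon.
Cutting a vector of nonnegative integers at its first breakpoint produces the
equation which defines the free cumulants, so that neither Lagrange inversion,
nor the cycle lemma, nor the characteristic of all parking functions is needed.
\end{abstract}

\maketitle

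\section{Introduction}

Let $M_n$ be the moments of a probability measure on $\R$, and let
$G(z)=z^{-1}+\sum_{n\ge1}M_nz^{-n-1}$. The free cumulants $R_n$ of the measure
(see, \emph{e.g.},~\cite{Spei}) are determined by
\begin{equation}
\label{defR}
z=\frac1{G(z)}+\sum_{n\ge1}R_n\,G(z)^{n-1}\,.
\end{equation}
This relation being formal, we may replace $M_n$ by the complete symmetric
function $h_n$ and regard $R_n$ as a symmetric function. Set
$H=H(t)=\sum_{n\ge0}h_nt^n$ and $z=1/t$. Then $G(z)=tH$, and
multiplying~(\ref{defR}) by $tH$ gives
\begin{equation}
\label{momcum}
H=1+\sum_{n\ge1}R_n\,t^nH^n\,.
\end{equation}
Since $t^nH^n=t^n+O(t^{n+1})$, this equation determines the $R_n$ one after
the other. For example, $R_1=e_1$, $R_2=-e_2$, and $R_3=e_3+e_2e_1$.

The same functions occur in~\cite[ex.~24 p.~35]{Mcd}. Let $uH^*(u)$ be the
compositional inverse of $tH(t)$, and let $f\mapsto f^*$ be the ring morphism
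sending $h_n$ to the coefficient of $u^n$ in $H^*(u)$. For $u=tH$, one has
$H=1/H^*(u)=\sum_{n\ge0}(-1)^ne_n^*u^n$, so that $R_n=(-1)^ne_n^*$.
Following Novelli and Thibon~\cite{NT1}, put
\begin{equation}
\label{deff}
f_n:=(-1)^{n-1}\omega(R_n)=-\omega(e_n^*)\,.
\end{equation}
Their main theorem states that \emph{for all $n\ge1$, the permutation
representation of $\SG_n$ on the set $\PPF_n$ of prime parking functions has
Frobenius characteristic}
\begin{equation}
\label{main}
\ch(\PPF_n)=f_n\,.
\end{equation}
It was the starting point of their Hopf algebra of parking functions, whose
construction is independent of it and will not be discussed here.

\smallskip
We know of two routes to~(\ref{main}).
The first one~\cite[Section~2.4]{NT1} evaluates both sides: $f_n$ by the
Lagrange inversion formula, and $\ch(\PPF_n)$ by the cycle lemma~\cite{DM}, or
by one of the rotation arguments of~\cite{Kal,SW,DG}.
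The second one goes through the series $g=\sum_n\ch(\PF_n)t^n$ of all parking
functions. One shows that $tg$ is the compositional inverse of
$t/H$~\cite{Haiman,NT3}, factors parking functions into primes, and
eliminates $g$ between the two relations (see~\cite[Section~2.2]{NT2}, and
\cite[Section~3]{JMNT} for the noncommutative version).

The proof given in Section~\ref{proof-sec} evaluates neither side and uses no
auxiliary series. It consists of one cut, which shows
that the $\ch(\PPF_n)$ satisfy Equation~(\ref{momcum}) with $H$ replaced by
$1/H$. The formulas on which the earlier proofs rest then come out as
consequences (Section~\ref{cons-sec}).

\smallskip
The cut itself is a classical first passage decomposition. On words, it is the
case ${\bf u}=(1,1,2,3,\ldots)$ of the decomposition used by Kung and
Yan~\cite{KY} to count ${\bf u}$-parking functions, and the specialization
$H=e^t$ of Equation~(\ref{key}) below is an instance of their Appell relation.
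For ordinary parking functions, the idea goes back to Konheim and
Weiss~\cite{KW}. The closest argument that we know is that
of~\cite[Sections~3 and~4]{NT3}, where the Konheim--Weiss decomposition of the
words of length $n$ on $n+r$ letters is used to write $g$ as a quotient of two
series, from which its functional equation is deduced.
Our only contribution is to observe that if one cuts off a \emph{prime} parking
function, and keeps the number of letters \emph{fixed}, the resulting identity
is already the definition of the free cumulants.

\smallskip
Our notation for symmetric functions is that of~\cite{Mcd}. We write
$\N=\{0,1,2,\ldots\}$ and $[n]=\{1,\ldots,n\}$.

\section{Parking functions}
\label{proof-sec}

\subsection{Evaluations}

For a vector $c=(c_1,\ldots,c_N)\in\N^N$, let
\begin{equation}
s_j:=c_1+\cdots+c_j\,,\qquad h_c:=h_{c_1}h_{c_2}\cdots h_{c_N}\qquad(h_0=1)\,.
\end{equation}
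A word on $[N]$ has \emph{evaluation} $c$ if each letter $i$ occurs $c_i$ times
in it. The group $\SG_n$ acts on words of length $n$ by permuting the positions.
The words of evaluation $c$ form one orbit, in which the nondecreasing word has
stabilizer $\SG_{c_1}\times\cdots\times\SG_{c_N}$. The characteristic of this
orbit is therefore $h_c$ (see~\cite[I.7]{Mcd}). We shall need nothing else from
representation theory.

\subsection{Prime parking functions}

A word of length $n$ on $[n]$ belongs to the set $\PF_n$ of \emph{parking
functions} if, for all $j\in[n]$, its $j$th smallest letter is at most $j$. In
terms of its evaluation, this reads $s_j\ge j$. The indices $j\in[n]$ such that
$s_j=j$ are its \emph{breakpoints}, and it is \emph{prime} if there is none
before $n$, a notion due to Gessel (see~\cite[Ex.~5.49(f)]{Stan}).

Thus, the evaluations of the elements of $\PPF_n$ are the vectors $c\in\N^n$
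such that
\begin{equation}
\label{prime}
s_j>j\quad(1\le j<n)\,,\qquad s_n=n\,.
\end{equation}
Let us call them \emph{prime vectors}, and denote their set by $\PV_n$
$(n\ge1)$. Then,
\begin{equation}
P_n:=\ch(\PPF_n)=\sum_{c\in\PV_n}h_c\,.
\end{equation}
For example, $\PV_1=\{1\}$, $\PV_2=\{20\}$, and $\PV_3=\{300,210\}$, so that
$P_1=h_1$, $P_2=h_2$, and $P_3=h_3+h_2h_1$.

\subsection{The first breakpoint}

Fix $N\ge1$. \emph{If $c\in\N^N$ satisfies $s_N\le N$, then either $c_1=0$ and
no prefix of $c$ is prime, or $c_1>0$ and exactly one prefix of $c$ is prime.}

Indeed, let $n\ge1$ be the smallest index such that $s_n\le n$, which exists
since $s_N\le N$. By~(\ref{prime}), only the prefix of length $n$ can be prime,
and it is prime if and only if $s_n=n$. For $n=1$, this is equivalent to
$c_1>0$. For $n>1$, we have both $c_1>1$ and $s_n\ge s_{n-1}>n-1$, that is,
$s_n=n$.

\smallskip
Now, give each $c\in\N^N$ the weight $h_c\,t^{s_N}$. The total weight of $\N^N$
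is $H^N$. The vectors with $c_1=0$ have total weight $H^{N-1}$. Those with a
prime prefix of length $n$ have total weight $P_nt^nH^{N-n}$, their last $N-n$
entries being arbitrary. As we have just seen, each vector whose weight has
degree at most $N$ in $t$ lies in exactly one of these classes. Hence,
\begin{equation}
\label{cut}
H^N\equiv H^{N-1}+\sum_{n=1}^NP_n\,t^nH^{N-n}\pmod{t^{N+1}}\,.
\end{equation}

For example, with $N=3$, the ten vectors of sum $3$ are classified as
\begin{equation}
\{003,012,021,030\}\sqcup\{\underline{1}02,\underline{1}11,\underline{1}20\}
\sqcup\{\underline{20}1\}\sqcup\{\underline{300},\underline{210}\}\,,
\end{equation}
where the prime prefixes are underlined.

\subsection{The characteristic of prime parking functions}

Divide~(\ref{cut}) by the invertible series $H^N$. Since $N$ is arbitrary, we
obtain
\begin{equation}
\label{key}
H^{-1}=1-\sum_{n\ge1}P_n\,t^nH^{-n}\,.
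\end{equation}
Let $\theta$ be the automorphism of the ring of symmetric functions which acts
as $(-1)^n\omega$ in degree $n$. It sends $H$ to $\sum_ne_n(-t)^n=H^{-1}$, and
so transforms~(\ref{key}) into
\begin{equation}
H=1+\sum_{n\ge1}(-1)^{n-1}\omega(P_n)\,t^nH^n\,.
\end{equation}
This is Equation~(\ref{momcum}). Therefore $R_n=(-1)^{n-1}\omega(P_n)$, that is,
$P_n=f_n$, and~(\ref{main}) is proved. \qed

\section{Consequences}
\label{cons-sec}

None of the following formulas is new, and none has been used above. We record
how they follow from~(\ref{key}).

\subsection{The explicit expansion}

The coefficients of $f_n$ can be extracted by the usual computation behind the
Lagrange formula. Let $D=1-tH'/H$. For $a\ge1$, we have
$H^aD=H^a-\frac ta(H^a)'$, so that
\begin{equation}
[t^m]\,H^aD=\Bigl(1-\frac ma\Bigr)[t^m]\,H^a\,.
\end{equation}
Let $n\ge2$, multiply~(\ref{key}) by $H^nD$, and take the coefficient of $t^n$.
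On the left, $a=n-1$ and $m=n$. On the right, the constant term and the terms of
index less than $n$ vanish, since they have $a=m$, and only $-P_n$ remains. Thus,
\begin{equation}
f_n=\frac1{n-1}[t^n]\,H^{n-1}
=\frac1{n-1}\sum_{\lambda\vdash n}\binom{n-1}{l(\lambda)}
\binom{l(\lambda)}{m_1,\ldots,m_n}h_\lambda\,,
\end{equation}
where $m_i$ is the multiplicity of $i$ in $\lambda$. The coefficient of
$h_\lambda$ is the number of orbits of type $\lambda$ in $\PPF_n$, found
in~\cite{NT1} by the cycle lemma. The specialization $H=e^t$ sends $\ch(\PPF_n)$
to $|\PPF_n|/n!$, and gives back Gessel's formula $|\PPF_n|=(n-1)^{n-1}$.

\subsection{Compositions}

The evaluation of a parking function, cut at all its breakpoints, is a
concatenation of prime vectors. Conversely, any concatenation of prime vectors
is the evaluation of a parking function whose breakpoints are the ends of the
factors. For a composition $I=(i_1,\ldots,i_r)$, let $\PPF_I$ be the set of
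parking functions whose successive factors have lengths $i_1,\ldots,i_r$. Then,
\begin{equation}
\ch(\PPF_I)=f_{i_1}\cdots f_{i_r}\,,\qquad
g(t):=\sum_{n\ge0}\ch(\PF_n)t^n=\Bigl(1-\sum_{n\ge1}f_nt^n\Bigr)^{-1}.
\end{equation}
Equation~(\ref{key}) now reads $g(t/H)=H$. Comparing with the image by $\theta$
of $H^*(tH)=1/H$, we find $g=\theta(H^*)$, which is Haiman's
formula~\cite{Haiman}
\begin{equation}
\ch(\PF_n)=(-1)^n\omega(h_n^*)\,.
\end{equation}

\subsection{Noncommutative free cumulants}

The cut preserves the order of the entries. Hence, (\ref{cut}) still holds when
the $h_n$ are replaced by the noncommutative complete functions $S_n$, and $H$ by
$\sigma=\sum_nS_nt^n$. Multiply it on the right by $\sigma^{-N}$, and apply the
algebra morphism $S_n\mapsto(-1)^n\Lambda_n$, where
$\sum_n\Lambda_n(-t)^n=\sigma^{-1}$. This shows that the noncommutative free
cumulants, defined in~\cite{JMNT} by $\sigma=1+\sum_{n\ge1}K_nt^n\sigma^n$, are
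\begin{equation}
K_n=(-1)^{n-1}\sum_{c\in\PV_n}\Lambda_{c_1}\Lambda_{c_2}\cdots\Lambda_{c_n}\,,
\end{equation}
in agreement with~\cite[Section~3]{JMNT}.
For example, $\PV_4$ consists of $4000$, $3100$, $3010$, $2200$, and $2110$,
whence
\begin{equation}
K_4=-\Lambda_4-2\Lambda_3\Lambda_1-\Lambda_2^2-\Lambda_2\Lambda_1^2\,.
\end{equation}

\end{document}
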